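\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\PD{\mathcal{P}}
\newcommand\SD{\mathcal{R}}
\newcommand\hS{\widehat{\mathcal{R}}}
\newcommand\T{\mathfrak{T}}
\newcommand\DD{\mathcal{D}}
\newcommand\HH{\mathcal{H}}
\newcommand\BB{\mathcal{B}}
\newcommand\Rect{\mathsf{Rect}}
\newcommand\bfa{\mathbf{a}}
\newcommand\bfb{\mathbf{b}}
\newcommand\eps{\varepsilon}
\newcommand\sh{\star_{\mathrm{h}}}
\newcommand\sv{\star_{\mathrm{v}}}
\newcommand\DEF[1]{\textbf{\textup{#1}}}
\newcommand\claim[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
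\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The non-commutative 2D sewing lemma through the interchange law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
A sewing lemma corrects an almost multiplicative function of intervals to a multiplicative one. Chevyrev, Diehl, Ebrahimi-Fard and Tapia proved such a lemma for functions of rectangles with values in a crossed module, and based their construction of the signature of a rough surface on it.

We give a short, self-contained proof under the same hypotheses. We sew on dyadic squares, extend to rectangles by the interchange law, and only then estimate the distance to the germ, by a finite induction. We also show that, on non-dyadic and on large rectangles, the error bound needs two mild conditions that are missing from the original statement. Both hold in its applications.
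\end{abstract}

\tableofcontents

\section{Introduction}

The passage from an almost multiplicative ``germ'' to a multiplicative functional underlies Lyons' theory of rough paths \cite{Lyons}. It was isolated as the sewing lemma in \cite{Gub,FP} and, for non-commutative targets, in \cite{FPM}.

For surfaces, intervals give way to rectangles, which can be glued in two directions, and the target becomes a crossed module. Chevyrev, Diehl, Ebrahimi-Fard and Tapia proved a sewing lemma in this setting \cite[Theorem~6.11]{CDET}, and derived from it both a construction of surface developments and an extension theorem for rough surfaces. Their proof refines the germ on each dyadic rectangle along a ``midway partition''. This partition is defined in five cases, and a further case analysis shows that it keeps eccentricities under control. The resulting limit is at first multiplicative only for the midway cuts. To reach the other cuts, they expand it into products indexed by lassos, bring the lassos to a common scale, and compare the products using the freeness of the fundamental group of a grid.

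Our aim is a simpler proof, obtained by taking the steps in another order. We refine by plain halving and keep the limit only on the squares of the dyadic grids. Once Stokes' identity holds on these squares, the interchange law extends their values to all dyadic rectangles, multiplicatively for \emph{every} dyadic cut. Since we may then cut wherever we like, the error bound follows by induction on the number of squares.

\medskip
\noindent\textbf{Contributions}

\begin{enumerate}
\item In Section~\ref{sec:grid}, we replace lassos and free groups by one computation with four adjacent rectangles.

\item In Section~\ref{sec:sewing}, we prove the sewing lemma, Theorem~\ref{thm:main}. A single inequality, \eqref{eq:iterate}, yields convergence, Stokes' identity, uniqueness and continuity in the data. The only fact needed about eccentricities is Lemma~\ref{lem:third}, whose proof takes one line.

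\item In Appendix~\ref{app:why}, we show that one clause of the original statement is too strong: the error bound can fail on non-dyadic rectangles and on rectangles of large area. Theorem~\ref{thm:main} gives existence, uniqueness and continuity with no added assumption. It gives the bound on all rectangles under two side conditions, neither of which can be omitted.
\end{enumerate}

\noindent\textbf{Related works}

The closest work is \cite{CDET}, which contains the only other proof in this generality that we know of. We keep three of its ideas: absorbing Lipschitz constants close to $1$ into the gain of a subcontrol, obtaining Stokes' identity from the same contraction in the second group, and passing to non-dyadic rectangles by removing thin strips. Sewing by repeated halving goes back to \cite{FP,FPM}.

The interchange law of a crossed module is classical \cite{BS}; see \cite{DP} for composition in general double categories. That the lasso lemma has a double categorical meaning is already remarked in \cite{CDET}. Lee \cite{Lee} works with double groups throughout and proves an extension theorem for H\"older rough surfaces with values in a free crossed module. Yekutieli \cite{Yek} treats smooth data by Riemann products.

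For additive functions, sewing by dyadic subdivision of cubes appears in \cite{Zust} and \cite[Lemma~3.14]{Bou}. Estimating a discrete multiplicative object by induction on the number of grid steps is the method of Davie \cite[Lemma~2.4]{Davie}. The two-dimensional ``knitting'' results of \cite{CM,RT} address a different question, the homotopy invariance of transport along paths.

\section{Preliminaries: crossed modules and cocycles}
\label{sec:prelim}

This section fixes the algebraic setting, which is that of \cite{CDET}.

\begin{definition}
A \DEF{crossed module} consists of groups $H$ and $G$, with identities $e$ and $e_G$, and of morphisms $\T\colon H\to G$ and $m\colon G\to\Aut(H)$ such that, for $g\in G$ and $x,y\in H$,
\begin{align}
\T(m_g(x))&=g\,\T(x)\,g^{-1}, \label{eq:equi}\tag{EQUI}\\
m_{\T(x)}(y)&=xyx^{-1}. \label{eq:peif}\tag{PEIF}
\end{align}
\end{definition}

The identity map $G\to G$, with the action by conjugation, is also a crossed module. Everything we define for $H$ therefore makes sense for $G$.

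\begin{convention}
Rectangles and segments are axis-parallel and lie in $[0,1]^2$. Segments are oriented. The rectangles, including those of area zero, form a compact space $\Rect$ under the Hausdorff metric. We write $|\sigma|$ for the length of a segment, $|\square|$ for the area of a rectangle, and $\partial\square$ for its boundary, run counter-clockwise from the lower left corner.
\end{convention}

A \DEF{$1$-cocycle} is a $G$-valued map $\PD$ on piecewise smooth paths, taken modulo thin homotopy, that turns concatenation into multiplication. In particular, reversing a path inverts its value. Only concatenations of segments will occur. We call $\PD$ \DEF{continuous} if $\PD(\sigma)$ depends continuously on the endpoints of the segment $\sigma$.

Fix a $1$-cocycle $\PD$. A \DEF{cut} $(A,B)$ of $\square$ divides it into two rectangles, with $B$ to the right of $A$ or above $A$. The \DEF{transport} of the cut is $g=\PD(\sigma)$, where $\sigma$ is the segment from the lower left corner of $A$ to that of $B$. Elements $x,y\in H$ attached to $A$ and $B$ are composed by
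\[
x\star y\coloneqq
\begin{cases}
m_g(y)\,x &\text{if $B$ is to the right of $A$,}\\
x\,m_g(y) &\text{if $B$ is above $A$.}
\end{cases}
\]
The cut will be clear from the context. We write $\sh$ and $\sv$ when the two cases need to be told apart.

\begin{definition}
A \DEF{$2$-cocycle} over $\PD$ is a map $\SD\colon\Rect\to H$ such that, for every rectangle $\square$ and every cut $(A,B)$ of it,
\begin{align}
\SD(\square)&=\SD(A)\star\SD(B), \label{eq:chen}\tag{Chen}\\
\T\SD(\square)&=\PD(\partial\square). \label{eq:stokes}\tag{Stokes}
\end{align}
\end{definition}

A rectangle of area zero has the cut $(\square,\square)$, with transport $e_G$. Every $2$-cocycle thus takes the value $e$ on it.

\section{Cocycles on a grid}
\label{sec:grid}

We show that a $2$-cocycle on a finite grid can be prescribed freely on the squares, subject only to \eqref{eq:stokes}. No metric is involved.

\begin{lemma}\label{lem:algebra}
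The composition $\star$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every cut $(A,B)$ of $\square$, we have $\T(x\star y)=\T x\star\T y$ and $\PD(\partial\square)=\PD(\partial A)\star\PD(\partial B)$.
\item It is associative along a row of rectangles, and along a column.
\item \textup{(Interchange law)} Let a horizontal and a vertical line divide a rectangle into four. Attach $x,y\in H$ to the lower pieces and $z,w\in H$ to the upper ones, from left to right. If $\T x=\PD(\partial A)$, where $A$ is the lower left piece, then
\[
(x\sh y)\sv(z\sh w)=(x\sv z)\sh(y\sv w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity follows from \eqref{eq:equi}. The right side of the second is the value of $\PD$ on the loop $\sigma\,\partial B\,\sigma^{-1}\,\partial A$ or $\partial A\,\sigma\,\partial B\,\sigma^{-1}$. This loop becomes $\partial\square$ when retraced segments are cancelled.

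(b) Let $g$ and $g'$ be the transports from the first piece to the second and from the second to the third. Both bracketings of $x\star y\star z$ give $m_{gg'}(z)\,m_g(y)\,x$ in a row, and $x\,m_g(y)\,m_{gg'}(z)$ in a column.

(c) Let $p,r,s,q$ be the values of $\PD$ on the bottom, right, top and left sides of $A$, oriented rightwards or upwards. Then $\T x=prs^{-1}q^{-1}$, and the two sides of the identity are
\[
m_p(y)\;x\,m_{qs}(w)\;m_q(z)
\qquad\text{and}\qquad
m_p(y)\;m_{pr}(w)\,x\;m_q(z).
\]
They agree because \eqref{eq:peif} gives $x\,m_{qs}(w)\,x^{-1}=m_{\T(x)qs}(w)=m_{pr}(w)$.
\end{proof}

\begin{definition}\label{def:dyadic}
Let $\DD^N$ be the set of the $4^N$ squares of the grid of mesh $2^{-N}$ on $[0,1]^2$. The members of $\bigcup_{N\ge0}\DD^N$ are the \DEF{elementary squares}. A rectangle is \DEF{dyadic} if, for some $N$, it is a union of squares from $\DD^N$.
\end{definition}

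\begin{proposition}\label{prop:grid}
Let $W\colon\DD^N\to H$ satisfy \eqref{eq:stokes}. Then $W$ has a unique extension to the rectangles made of squares from $\DD^N$ that satisfies \eqref{eq:chen} for all cuts along grid lines. The extension satisfies \eqref{eq:stokes}.
\end{proposition}

\begin{proof}
The only candidate is obtained by composing the squares of each row, and then composing the rows. It satisfies \eqref{eq:stokes} by Lemma~\ref{lem:algebra}(a). By (b), it satisfies \eqref{eq:chen} for cuts along horizontal lines and for cuts of a single row.

For a cut along a vertical line through several rows, use induction on the number of rows. Cut along a horizontal grid line as well, and let $x,y,z,w$ be the values of the four pieces. By the inductive hypothesis, the whole rectangle has the value $(x\sh y)\sv(z\sh w)$. By (c) this is $(x\sv z)\sh(y\sv w)$, as required.
\end{proof}

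\section{Non-commutative sewing}
\label{sec:sewing}

We first set up the metrics and the one inequality that drives the proof, and then state and prove the sewing lemma.

From now on $H$ and $G$ carry complete metrics $\rho$ and $\rho_G$. The open balls of radius $\delta$ about the identities are $U_\delta$ and $U^G_\delta$. We make the assumptions of \cite[Section~6.2]{CDET}.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} For each $\eps>0$ there is $\delta>0$ such that the maps $y\mapsto xyx'$ and $y\mapsto m_g(y)$ are $(1+\eps)$-Lipschitz on $U_\delta$ whenever $x,x'\in U_\delta$ and $g\in U^G_\delta$. The same holds for the crossed module $G\to G$.
\item\label{M2} The group operations, the map $\T$ and the action $(g,y)\mapsto m_g(y)$ are locally uniformly continuous, that is, uniformly continuous on bounded sets.
\end{enumerate}

\subsection{Halving}
\label{ss:halving}

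The \DEF{eccentricity} of a rectangle with sides $\bfa\ge\bfb>0$ is $E(\square)=\bfa/\bfb$.

\begin{definition}[\cite{CDET}]\label{def:subcontrol}
A cut $(A,B)$ of $\square$ is \DEF{balanced} if $E(A)$ and $E(B)$ are at most $\max\{3,2E(\square)/3\}$. A \DEF{subcontrol} is a function $F\colon\Rect\to[0,\infty)$ such that $F(\square)\to0$ as $|\square|\to0$ and, for some constant $L\in(0,1)$ and all balanced cuts,
\[
F(A)+F(B)\le LF(\square).
\]
\end{definition}

\begin{lemma}\label{lem:third}
A cut through the closed middle third of a longest side is balanced.
\end{lemma}

\begin{proof}
Each piece has sides $\bfb$ and $\ell\in[\bfa/3,2\bfa/3]$, so $\bfb/\ell\le3$ and $\ell/\bfb\le2E(\square)/3$.
\end{proof}

The \DEF{halves} of a rectangle of positive area are obtained by bisecting its longer side, or its horizontal side if it is a square. Let $\HH_n(\square)$ be the set of $2^n$ rectangles produced by $n$ rounds of halving. By Lemma~\ref{lem:third}, every subcontrol satisfies
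\begin{equation}\label{eq:sum}
\sum_{A\in\HH_n(\square)}F(A)\le L^nF(\square).
\end{equation}
The \DEF{refinements} of a map $S\colon\Rect\to H$ are defined by
\begin{equation}\label{eq:refine}
S^0=S,\qquad S^{n+1}(\square)=S^n(A)\star S^n(B),\quad\text{where $A,B$ are the halves of $\square$.}
\end{equation}
Note that $S^{n+1}=(S^1)^n$, and that $S^n=S$ if $S$ satisfies \eqref{eq:chen}.

\begin{lemma}\label{lem:lip}
For each $\lambda>1$ there is $\delta>0$ such that
\begin{equation}\label{eq:lip}
\rho(x\star y,x'\star y')\le\lambda\bigl(\rho(x,x')+\rho(y,y')\bigr)
\end{equation}
for all $x,x',y,y'\in U_\delta$ and every cut with transport in $U^G_\delta$. Consequently,
\begin{equation}\label{eq:iterate}
\rho\bigl(S^n(\square),\tilde S^n(\square)\bigr)\le\lambda^n\sum_{A\in\HH_n(\square)}\rho\bigl(S(A),\tilde S(A)\bigr),
\end{equation}
provided that all arguments of $\star$ and all transports occurring in $S^n(\square)$ and $\tilde S^n(\square)$ lie in these balls. The same statements hold in $G$.
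\end{lemma}

\begin{proof}
Let $(1+\eps)^2=\lambda$, take the radius $\delta_0$ from \ref{M1}, and put $\delta=\delta_0/(1+\eps)$. For $g\in U^G_\delta$, the map $m_g$ fixes $e$ and so sends $U_\delta$ into $U_{\delta_0}$. Hence replacing $x$ by $x'$ costs at most $(1+\eps)\rho(x,x')$, and then replacing $y$ by $y'$ costs at most $(1+\eps)^2\rho(y,y')$. This gives \eqref{eq:lip}, and \eqref{eq:iterate} follows by induction on $n$.
\end{proof}

\subsection{The sewing lemma}
\label{ss:main}

A \DEF{germ} is a continuous map $\hS\colon\Rect\to H$ that equals $e$ on rectangles of area zero. For a germ $\hS$ and a continuous $1$-cocycle $\PD$, compactness gives
\begin{equation}\label{eq:vanish}
\lim_{t\downarrow0}\ \sup_{|\sigma|\le t}\rho_G\bigl(\PD(\sigma),e_G\bigr)=0,
\qquad
\lim_{t\downarrow0}\ \sup_{|\square|\le t}\rho\bigl(\hS(\square),e\bigr)=0.
\end{equation}

\begin{theorem}[Sewing Lemma]\label{thm:main}
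Let $\PD$ be a continuous $1$-cocycle, $\hS$ a germ, and $F,\bar F$ subcontrols. Suppose that
\begin{align}
\rho\bigl(\hS(\square),\hS(A)\star\hS(B)\bigr)&\le F(\square), \label{eq:aChen}\\
\rho_G\bigl(\T\hS(Q),\PD(\partial Q)\bigr)&\le\bar F(Q) \label{eq:aStokes}
\end{align}
for all balanced cuts $(A,B)$ of dyadic rectangles $\square$ and all elementary squares $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a unique continuous $2$-cocycle $\SD$ over $\PD$ such that, for some $C,\alpha>0$,
\begin{equation}\label{eq:bound}
\rho\bigl(\SD(\square),\hS(\square)\bigr)\le CF(\square)
\end{equation}
for all dyadic $\square$ with $|\square|\le\alpha$. Moreover, at most one $2$-cocycle, continuous or not, obeys such a bound on all rectangles of sufficiently small area.

\item The bound \eqref{eq:bound} holds on all of $\Rect$, with a larger $C$, if both of the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{(R\arabic*)},leftmargin=*]
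\item\label{R1} For some constant $c$, every $\square$ of positive area is a limit of dyadic rectangles $\square_k$ with $\limsup_kF(\square_k)\le cF(\square)$.
\item\label{R2} Either $\inf_{|\square|\ge t}F(\square)>0$ for every $t\in(0,1]$, or the multiplication of $H$ and the action are Lipschitz on compact sets.
\end{enumerate}

\item Let $\BB$ be a set of pairs $(\PD,\hS)$ that satisfy the hypotheses with a common $F$, and over which the limits \eqref{eq:vanish} are uniform. The subcontrol $\bar F$ may depend on the pair. Then $(\PD,\hS)\mapsto\SD$ is uniformly continuous on $\BB$ for the uniform metrics.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~6.11]{CDET}, the bound \eqref{eq:bound} is asserted on all of $\Rect$ without \ref{R1} and \ref{R2}. Appendix~\ref{app:why} shows that the assertion is false if either is omitted. Both conditions hold if $F$ is continuous and positive on rectangles of positive area.

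They also hold for the subcontrols used in the applications in \cite{CDET}. Up to a constant factor, these equal $(\bfa\bfb)^\theta$ for $E(\square)\le E_0$ and $\bfa^\mu\bfb^\zeta$ for $E(\square)>E_0$, where $E_0\ge3$. For \ref{R1}, approach a rectangle of eccentricity $E_0$ by less eccentric ones.
\end{remark}

For the rest of the section, let $L$ and $\bar L$ be the constants of $F$ and $\bar F$. Fix $\lambda>1$ with $K\coloneqq\lambda L<1$, and take $\delta$ from Lemma~\ref{lem:lip}.

\begin{proof}[Proof of Uniqueness in Theorem~\ref{thm:main}]
Let two $2$-cocycles $\SD,\tilde\SD$ obey \eqref{eq:bound} on dyadic rectangles of small area. If $\square$ is dyadic and its diameter is small enough, then \eqref{eq:vanish} and \eqref{eq:bound} show that \eqref{eq:iterate} applies. Together with \eqref{eq:sum}, it gives
\[
\rho\bigl(\SD(\square),\tilde\SD(\square)\bigr)\le2CK^nF(\square)\longrightarrow0.
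\]
By \eqref{eq:chen} the two maps agree on all dyadic rectangles, hence everywhere if they are continuous. If they obey \eqref{eq:bound} on all rectangles of small area, the same argument applies directly to every rectangle of positive area.
\end{proof}

For existence, put $C_0=1/(1-K)$. Choose a power of two $M$, and call a rectangle \DEF{small} if its sides are at most $2/M$. By \eqref{eq:vanish}, we can take $M$ so large that
\[
\PD(\sigma)\in U^G_\delta\quad\text{if }|\sigma|\le2/M,
\qquad
\rho\bigl(\hS(\square),e\bigr)+C_0F(\square)<\delta\quad\text{if $\square$ is small.}
\]
Call $x\in H$ \DEF{admissible} for a small rectangle $\square$ if $\rho(x,\hS(\square))\le C_0F(\square)$. Admissible elements lie in $U_\delta$, and they tend to $e$ uniformly as $|\square|\to0$.

\begin{lemma}\label{lem:admissible}
Let $(A,B)$ be a balanced cut of a small dyadic rectangle $\square$. If $x$ is admissible for $A$ and $y$ is admissible for $B$, then $x\star y$ is admissible for $\square$.
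\end{lemma}

\begin{proof}
By \eqref{eq:lip} and \eqref{eq:aChen},
\[
\rho\bigl(x\star y,\hS(\square)\bigr)\le\lambda C_0\bigl(F(A)+F(B)\bigr)+F(\square)\le(KC_0+1)F(\square)=C_0F(\square).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Existence and Continuity in Theorem~\ref{thm:main}]
Claims 1--3 construct $\SD$. Claims 4 and 5 supply the global estimate and the dependence on the data.

\claim{1}{For small dyadic $\square$, the limit $W(\square)=\lim_n\hS^n(\square)$ exists, is admissible, and equals $W^1(\square)$. There is $N_0$ such that $W$ is defined and satisfies \eqref{eq:stokes} on $\DD^N$ for all $N\ge N_0$.}

By Lemma~\ref{lem:admissible} and induction, every $\hS^n(\square)$ is admissible. So \eqref{eq:iterate} applies to $\hS^1$ and $\hS$, and with \eqref{eq:aChen} and \eqref{eq:sum} it gives
\[
\rho\bigl(\hS^{n+1}(\square),\hS^n(\square)\bigr)\le K^nF(\square).
\]
Thus the limit exists and is admissible. Letting $n\to\infty$ in \eqref{eq:refine} shows that $W^1=W$.

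Next choose $\bar\lambda>1$ with $\bar\lambda\bar L<1$, and let $Q$ be an elementary square. If its side is short enough, then on its dyadic subrectangles all transports, all values of $\PD\circ\partial$, and the images under $\T$ of all admissible elements lie in the ball of $G$ that Lemma~\ref{lem:lip} assigns to $\bar\lambda$. By Lemma~\ref{lem:algebra}(a), refinement commutes with $\T$ and fixes $\PD\circ\partial$. Since $\HH_{2n}(Q)$ consists of elementary squares, \eqref{eq:iterate} in $G$, \eqref{eq:aStokes} and \eqref{eq:sum} give
\[
\rho_G\bigl(\T\hS^{2n}(Q),\PD(\partial Q)\bigr)\le(\bar\lambda\bar L)^{2n}\bar F(Q)\longrightarrow0.
\]

\claim{2}{There is a map $\SD$ on dyadic rectangles that satisfies \eqref{eq:stokes}, satisfies \eqref{eq:chen} for all cuts into dyadic pieces, and is admissible on small rectangles.}

For $N\ge N_0$, let $\SD_N$ be the extension of $W|_{\DD^N}$ given by Proposition~\ref{prop:grid}. For $Q\in\DD^N$ we have $\SD_{N+1}(Q)=W^2(Q)=W(Q)$. By the uniqueness in that proposition, $\SD_{N+1}$ extends $\SD_N$. Let $\SD$ be the common extension of these maps.

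Now let $\square$ be a small rectangle made of squares from $\DD^N$, and use induction on their number. A single square is covered by Claim~1. Otherwise a longest side spans $k\ge2$ squares, and we cut it after $\lfloor k/2\rfloor\ge k/3$ of them. This cut is balanced by Lemma~\ref{lem:third}. So $\SD(\square)=\SD(A)\star\SD(B)$ is admissible by Lemma~\ref{lem:admissible}.

\claim{3}{The map $\SD$ extends to a continuous $2$-cocycle on $\Rect$.}

Cut a small dyadic rectangle into dyadic pieces $A,B$, with transport $g$. As the thickness of $B$ tends to zero, $\SD(B)\to e$ uniformly. As the thickness of $A$ tends to zero, $\SD(A)\to e$ and $g\to e_G$ uniformly. Now $x\star e=x$ for every $g$, and $e\star y=y$ for $g=e_G$. Hence, by \ref{M2}, removing a strip of thickness at most $t$ changes the value of $\SD$ by an amount that tends to zero with $t$, uniformly in the rectangle.

Two rectangles at distance at most $t$ each arise from the smallest rectangle containing both by removing at most four such strips. So $\SD$ is uniformly continuous on dyadic rectangles with sides at most $1/M$. By completeness, it extends continuously to all rectangles with sides at most $1/M$.

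Divide an arbitrary $\square$ into $M\times M$ congruent pieces, and let $\SD(\square)$ be the composition of their values, row by row. This is continuous in $\square$, and by \eqref{eq:chen} it agrees with the earlier definition on dyadic rectangles. Both \eqref{eq:chen} and \eqref{eq:stokes} extend by density.

\claim{4}{The bound \eqref{eq:bound} holds as stated in \textup{(i)} and \textup{(ii)}.}

Put $u(\square)=\rho(\SD(\square),\hS(\square))$, and let $A,B$ be the halves of a dyadic rectangle $\square$. If \eqref{eq:lip} holds at their values under $\SD$ and $\hS$ with a constant $\Lambda$ in place of $\lambda$, then \eqref{eq:aChen} gives
\begin{equation}\label{eq:coarse}
u(\square)\le F(\square)+\Lambda\bigl(u(A)+u(B)\bigr).
\end{equation}
After $2\log_2M$ rounds of halving all pieces are small, and there $u\le C_0F$ by Claim~2. So \eqref{eq:bound} follows from \eqref{eq:sum} whenever \eqref{eq:coarse} is available in each of these rounds with a fixed $\Lambda$.

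By \eqref{eq:lip}, multiplication and the maps $m_g$ with $g\in U^G_\delta$ are $\lambda$-Lipschitz on $U_\delta$. Every transport is a product of $M$ elements of $U^G_\delta$. Hence $\Lambda=\lambda^{M+1}$ works for every cut, on the ball of radius $\lambda^{-M}\delta$ about $e$. By compactness, there is $\alpha>0$ such that $\SD$ and $\hS$ take values in this ball on rectangles of area at most $\alpha$. This completes (i).

Under the first alternative in \ref{R2}, the bound on rectangles of area at least $\alpha$ holds because $u$ is bounded. Under the second, one $\Lambda$ works for all rectangles, because $\SD$, $\hS$ and the transports have compact ranges. In both cases \eqref{eq:bound} holds on all dyadic rectangles. As $u$ is continuous, \ref{R1} gives (ii).

\claim{5}{Assertion \textup{(iii)} holds.}

The number $M$ and the modulus of continuity found in Claim~3 can be chosen uniformly over $\BB$, since $\bar F$ affects only $N_0$. For small dyadic $\square$, applying \eqref{eq:iterate} to $\SD$ and $\hS$ gives
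\[
\rho\bigl(\SD(\square),\hS^n(\square)\bigr)\le C_0K^nF(\square)\le\delta K^n.
\]
For fixed $n$, the element $\hS^n(\square)$ is built from the data by $2^n-1$ compositions, with arguments in $U_\delta$ and transports in $U^G_\delta$. By \ref{M2}, it is uniformly continuous on $\BB$, with a modulus independent of $\square$. The same is then true of the uniform limit $\SD(\square)$, and by density this extends to all rectangles with sides at most $1/M$.

For general $\square$, Claim~3 builds $\SD(\square)$ by a fixed finite sequence of multiplications and actions from elements of the sets
\[
X=\{\SD(A): A\text{ has sides at most }1/M\},\qquad Y=\{\PD(\sigma):|\sigma|\le1/M\},
\]
where the data range over $\BB$. To conclude by \ref{M2}, we need only check that the intermediate results stay in bounded sets. Call a set \emph{chained} if, for each $\eta>0$, there is $k$ such that each of its points is joined to the identity, within the set, by at most $k$ steps of size at most $\eta$. Shrinking rectangles and segments to points shows that $X$ and $Y$ are chained. Chained sets are bounded. So, by \ref{M2}, the image of a product of two chained sets under multiplication or the action is again chained. All intermediate results therefore lie in chained, hence bounded, sets.
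\end{proof}

\appendix

\section{Why two side conditions?}
\label{app:why}

We show that neither \ref{R1} nor \ref{R2} can be omitted from Theorem~\ref{thm:main}(ii). Nothing here is used in the proof of the theorem. In both examples $G$ is trivial and $H=(\R,+)$, so a $2$-cocycle is an additive function of rectangles and \eqref{eq:aStokes} is automatic.

As observed in \cite{CDET}, each piece of a balanced cut of $\square$ has area between $\frac2{27}|\square|$ and $\frac{25}{27}|\square|$. Indeed, if $E(\square)\le9/2$, each piece has eccentricity at most $3$ and a side of length at least $\bfb$, so its area is at least $\bfb^2/3\ge\frac2{27}|\square|$. If $E(\square)>9/2$, the cut must divide the longer side into parts of length at most $2\bfa/3$.

\begin{example}[Non-dyadic rectangles]
Give $\R$ its usual metric, so that \ref{R2} holds. Put
\[
\hS(\square)=\bigl(|\square|-\tfrac{25}{27}\bigr)_+,
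\qquad
F(\square)=
\begin{cases}
1&\text{if $\square$ is dyadic and $|\square|>\frac{25}{27}$,}\\
0&\text{otherwise.}
\end{cases}
\]
Both functions vanish on the pieces of every balanced cut. Hence $F$ is a subcontrol and \eqref{eq:aChen} holds. An additive $\SD$ obeying \eqref{eq:bound} on all of $\Rect$ would vanish on rectangles of area at most $\frac{25}{27}$, and thus everywhere. But $\hS(\square)>0=F(\square)$ on non-dyadic rectangles of larger area.
\end{example}

\begin{example}[Large rectangles]
Let $\rho(x,y)=|\phi(x)-\phi(y)|$, where $\phi(x)=x+\sqrt{(x-3/4)_+}$. This metric is complete, induces the usual topology, and is Euclidean on $(-\infty,3/4]$. Its bounded sets are relatively compact. So \ref{M1} and \ref{M2} hold. Let $\nu(\square)$ be the area of $\square\cap([3/4,1]\times[0,1])$, and put
\[
\hS(\square)=|\square|+\min\{1,36|\square|\}\,\nu(\square),
\qquad
F(\square)=36\,|\square|\,\nu(\square).
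\]
Then $F$ is a subcontrol with $L=25/27$. It is continuous, so \ref{R1} holds.

Consider a balanced cut $(A,B)$ of $\square$. If $|\square|\ge3/8$, both pieces have area at least $1/36$, and $\hS(\square)=\hS(A)+\hS(B)$. If $|\square|<3/8$, both $\hS(\square)$ and $\hS(A)+\hS(B)$ are at most $3/4$ and lie between $|\square|$ and $|\square|+F(\square)$. This proves \eqref{eq:aChen}. It also shows that $\SD(\square)=|\square|$ obeys \eqref{eq:bound} for $|\square|<3/8$, so by uniqueness this is the only candidate. However, for $\square_t=[0,3/4+t]\times[0,1]$,
\[
\rho\bigl(\SD(\square_t),\hS(\square_t)\bigr)=t+(\sqrt2-1)\sqrt t,
\qquad
F(\square_t)\le36t.
\]
Letting $t\downarrow0$ through dyadic rationals shows that \eqref{eq:bound} fails for every $C$.
\end{example}

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$\T$, $m$ & structure maps of the crossed module & Section~\ref{sec:prelim}\\
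$\PD$, $\SD$ & $1$-cocycle, $2$-cocycle & Section~\ref{sec:prelim}\\
$\star$, $\sh$, $\sv$ & composition along a cut & Section~\ref{sec:prelim}\\
$\DD^N$ & elementary squares of side $2^{-N}$ & Definition~\ref{def:dyadic}\\
$U_\delta$, $U^G_\delta$ & balls about the identities & Section~\ref{sec:sewing}\\
$F$, $L$ & subcontrol and its constant & Definition~\ref{def:subcontrol}\\
$\HH_n(\square)$, $S^n$ & pieces and refinement after $n$ halvings & Section~\ref{ss:halving}\\
$\hS$ & germ & Section~\ref{ss:main}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
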